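\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\li}{li}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Generalized Skewes' numbers without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the first sign change in prime number races without assuming the Generalized Riemann Hypothesis. Suppose only that the Dirichlet $L$-functions modulo $q$ have no non-trivial zero within $\kappa$ of the real axis. We show that the class $1$ overtakes any given class before $\exp(\kappa^{-C}\exp(q^{o(1)}))$, and before $\exp((q/\kappa)^C)$ when $q$ is prime. Under the same assumption, Knapowski and Tur\'an obtained a tower of five exponentials. For the race between quadratic residues and nonresidues, we remove the linear independence hypothesis from a theorem of Bailleul, Hayani and Untrau, and we gain an exponential for primorial moduli. For an arbitrary pair of classes, we prove a single exponential bound from a separation condition on sums of at most three zeros of bounded height.
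\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chebyshev's bias}

Let $\pi(x;q,a)$ count the primes $p\leq x$ with $p\equiv a \pmod q$. If $a$ is a square modulo $q$ and $b$ is not, the difference $\pi(x;q,a)-\pi(x;q,b)$ tends to be negative. Rubinstein and Sarnak \cite{RS} measured this bias under two hypotheses: the Generalized Riemann Hypothesis (GRH), and the linear independence over the rationals of the non-negative ordinates of the zeros (LI). Their work also shows that the difference is positive on a set of positive logarithmic density. Martin and Ng \cite{MN} reached the same conclusion from GRH and a weaker form of LI. Neither result says when the disadvantaged class first takes the lead.

\subsection{Generalized Skewes' numbers}

Littlewood \cite{Li} proved that $\pi(x)-\li(x)$ changes sign. Skewes bounded the first sign change, at first under the Riemann Hypothesis \cite{Sk1} and later unconditionally \cite{Sk2}. The analogous quantity for two distinct invertible classes is
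\[ x_{q;a,b}:=\inf\{x\geq 2 : \pi(x;q,a)>\pi(x;q,b)\}. \]
Bounding it in terms of $q$ is Problem 7 of the list \cite{HKMN}. We also write $x_{q;R,NR}$ for the first $x$ at which the average of $\pi(x;q,a)$ over the quadratic residues $a$ exceeds its average over the nonresidues. Let $\rho(q)$ be the number of square roots of $1$ modulo $q$, so that $\rho(q)=q^{o(1)}$.

Some information on the zeros near the real axis is needed in this subject, because a real zero lying to the right of all the others can give one contestant a permanent lead. For $0<\kappa\leq 1$, we consider two conditions on a set $\cX$ of characters.
\begin{itemize}
\item[] $\mathrm H(\kappa)$: no $L(s,\chi)$ with $\chi\in\cX$ vanishes for $0<\Re s<1$ and $|\Im s|<\kappa$.
\item[] $\mathrm H^+(\kappa)$: no $L(s,\chi)$ with $\chi\in\cX$ vanishes for $\frac12<\Re s<1$ and $|\Im s|<\kappa$.
\end{itemize}
The first is \emph{Haselgrove's condition}. It holds for some $\kappa$ as soon as there is no zero on the segment $(0,1)$. The second is weaker, and GRH implies it with $\kappa=1$.

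Three earlier results are closest to ours. Below, $\exp_k$ denotes the $k$-fold exponential.
\begin{itemize}
\item Under $\mathrm H(\kappa)$, Knapowski and Tur\'an \cite[Th.~5.1, 5.2]{KT} bounded $x_{q;1,b}$ by a quantity of the shape $\max(\exp_5(Cq),\exp_2(\kappa^{-3}))$. See also the surveys \cite{FK,MS}.
\item Under GRH, Schlage-Puchta \cite{SP} showed that the class $1$ leads all other classes at some $x$ with $\log\log x\ll q^{170}+e^{18\rho(q)}$.
\item Bailleul, Hayani and Untrau \cite{BHU} assumed GRH and an effective form $\mathrm{ELI}_A$ of LI, which concerns linear forms in arbitrarily many zeros. They obtained
\begin{equation}\label{eq:BHU}
\log\log\log x_{q;a,b}\ll_A\log\varphi(q),\qquad
\log\log\log x_{q;R,NR}\ll_A \frac{\rho(q)}{\log\rad(q)}+\log\rho(q),
\end{equation}
the second bound being for $\rho(q)/\log\rad(q)\to\infty$.
\end{itemize}

\subsection{Overview of the results}

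All constants in the statements are absolute and effective. Our first theorem has the hypothesis of Knapowski and Tur\'an, and no other.

\begin{theorem}\label{th:one}
Let $q\geq3$, and assume $\mathrm H(\kappa)$ for the non-principal characters modulo $q$. For every invertible class $b\neq1$,
\begin{equation}\label{eq:one-general}
\log\log x_{q;1,b}\ll \rho(q)^2(\log q)^C+\log(1/\kappa).
\end{equation}
If $q$ is prime, then
\begin{equation}\label{eq:one-prime}
x_{q;1,b}\leq\exp\bigl((q/\kappa)^C\bigr).
\end{equation}
\end{theorem}

For the race between residues and nonresidues, zeros at the central point are allowed.

\begin{theorem}\label{th:RNR}
Let $q\geq3$, and assume $\mathrm H^+(\kappa)$ for the non-principal real characters modulo $q$. Then
\[ \log\log x_{q;R,NR}\ll\rho(q)\bigl(\log (2\rad(q))\bigr)^C+\log(1/\kappa). \]
\end{theorem}

Fiorilli \cite{Fi} predicted that $\log\log x_{q;R,NR}\asymp\rho(q)/\log\rad(q)$ when this ratio tends to infinity. The prediction is disproved in \cite{BHU} for specially constructed moduli, and is expected there to remain true for primorials. For primorial $q$, Theorem \ref{th:RNR} gives
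\[ \log\log x_{q;R,NR}\leq\Bigl(\frac{\rho(q)}{\log q}\Bigr)^{1+o(1)} \]
under GRH alone, and even under $\mathrm H^+(e^{-\rho(q)})$. This is the predicted upper bound, apart from the $o(1)$ in the exponent. It has one exponential fewer than \eqref{eq:BHU}.

For an arbitrary pair we use a finite part of LI.

\begin{theorem}\label{th:all}
There are constants $q_0$, $T_0$ and $C$ with the following property. Let $q\geq q_0$, let $a\neq b$ be invertible classes, and let $0<\kappa\leq1$. Let $\gamma_1,\dots,\gamma_m$ be the ordinates in $[0,T_0]$ of the non-trivial zeros of $\prod_{\chi(a)\neq\chi(b)}L(s,\chi)$, listed with multiplicity. Assume that
\begin{equation}\label{eq:three}
\Bigl|\sum_j k_j\gamma_j\Bigr|\geq\kappa\qquad\text{for all integers $k_j$ with } 1\leq\sum_j|k_j|\leq3 .
\end{equation}
Then $x_{q;a,b}\leq\exp\bigl((q/\kappa)^C\bigr)$. If $q$ is prime, it is enough to assume \eqref{eq:three} for $1\leq\sum_j|k_j|\leq2$.
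\end{theorem}

For prime $q$, the hypothesis only asks that the low ordinates be separated from one another and from $0$. In general, the inequality of $\mathrm{ELI}_A$ at a single bounded height $T\geq T_0$ allows $\log(1/\kappa)\ll_A q^{A+1}$. We then recover the first bound in \eqref{eq:BHU}, for large $q$, without GRH. But \eqref{eq:three} involves only $O((q\log q)^3)$ linear forms, so one expects it to hold with $\kappa=q^{-5}$, say. In that case the bound is $\exp(q^{O(1)})$. As far as we know, this theorem and \eqref{eq:one-prime} are new even under GRH.

We have not been able to dispense with \eqref{eq:three}. In particular, we do not prove that $x_{q;a,b}$ is finite for every pair under GRH alone.

The three theorems rest on one principle, Theorem \ref{th:transfer}. If a race has no sign change for a long time, then on a shorter range it behaves as though GRH were true, and the loss in $\log x$ is only polynomial. Several classical ideas enter the proofs. We cancel zeros by a positive measure, a device that goes back to Poincar\'e and underlies Tur\'an's one-sided power sum theorems \cite{Tu}. The use of Dirichlet's approximation theorem and of Fej\'er's kernel is due to Littlewood \cite{Li} and Ingham \cite{In}. For \eqref{eq:one-general} we replace Dirichlet's theorem by the sampling argument of Croot and Sisask \cite{CS}. That finitely many relations can stand in for LI was observed in \cite{BBHKS}, and our use of three-term relations is modelled on Roth's work on the cosine problem \cite{Ro}.

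\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:transfer} turns a race without sign change into a non-negative trigonometric polynomial. Section \ref{sec:poly} studies this polynomial, and Section \ref{sec:proofs} contains the proofs of the three theorems.

\subsection*{Notations}
\begin{itemize}
\item We write $s=\sigma+i\tau$. The letters $c$ and $C$ denote positive constants, which may change from line to line.
\item $t=\sum_\chi\widehat t(\chi)\chi$ is a non-zero real function on $(\Zz/q\Zz)^\times$, with $\widehat t(\chi_0)=0$ and $|\widehat t(\chi)|\leq2$. We let $\cX$ be the support of $\widehat t$, and $n=|\cX|$.
\item $\pi(x;t)=\sum_{p\leq x}t(p)$, and $\theta(x;t)$, $\psi(x;t)$ are defined similarly.
\item $B=\varphi(q)^{-1}\sum_a t(a^2)$ is the bias. We have $|B|\leq\|t\|_\infty\leq2n$.
\item $\cZ$ is the multiset of the numbers $\lambda=\eta+i\gamma$ with $|\eta|<\frac12$ and $L(\frac12+\lambda,\chi)=0$, as $\chi$ runs over $\cX$. Each of them carries the weight $c_\lambda=\widehat t(\chi)$.
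\item $t_{a,b}=\varphi(q)(\mathbf 1_{\{a\}}-\mathbf 1_{\{b\}})$. For this function, $\widehat t(\chi)=\overline\chi(a)-\overline\chi(b)$ and $|B|\leq\rho(q)$.
\end{itemize}

\section{Zeros and prime counting functions}\label{sec:prelim}

\subsection{The zeros and the explicit formula}

The facts in this subsection can be found in \cite[Ch.~10, 12, 14]{MV}. The multiset $\cZ$ is stable under $\lambda\mapsto-\overline\lambda$, which preserves the weights, and under $\lambda\mapsto\overline\lambda$, which conjugates them. By the Riemann--von Mangoldt formula, every $L(s,\chi)$ has a non-trivial zero of height at most an absolute constant, and
\begin{equation}\label{eq:count}
\#\{\lambda\in\cZ:|\gamma-\tau|\leq1\}\ll n\log\bigl(q(|\tau|+2)\bigr).
\end{equation}
Put $D(s)=-\sum_\chi\widehat t(\chi)\frac{L'}{L}(\frac12+s,\chi)$. For $-\frac14\leq\sigma\leq1$,
\begin{equation}\label{eq:partial}
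D(s)=-\sum_{|\gamma-\tau|\leq1}\frac{c_\lambda}{s-\lambda}+O\bigl(n\log(q(|\tau|+2))\bigr).
\end{equation}

We also need Weil's explicit formula \cite[Th.~12.13]{MV}. Let $\chi\neq\chi_0$ be induced by the primitive character $\chi^*$ of conductor $q^*$ and parity $\mathfrak a\in\{0,1\}$. Let $g$ be smooth with compact support, or a polynomial times a Gaussian, and put $\widetilde g(s)=\int_\Rr g(v)e^{sv}\,dv$. Summing over the non-trivial zeros $\frac12+\lambda$ of $L(s,\chi)$, we have
\begin{multline}\label{eq:weil}
\sum_\lambda\widetilde g(\lambda)=g(0)\bigl(\log q^*+O(1)\bigr)
-\sum_{m\geq2}\frac{\Lambda(m)}{\sqrt m}\Bigl(\chi^*(m)g(\log m)+\overline{\chi^*}(m)g(-\log m)\Bigr)\\
+\int_0^\infty\frac{e^{-(1/2+\mathfrak a)v}}{1-e^{-2v}}\bigl(2g(0)-g(v)-g(-v)\bigr)\,dv .
\end{multline}

\subsection{The normalized error terms}

For $y\geq0$, let
\[ E(y)=ye^{-y/2}\pi(e^y;t),\qquad\Theta(y)=e^{-y/2}\theta(e^y;t),\qquad\Psi(y)=e^{-y/2}\psi(e^y;t). \]
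These functions vanish for $y<\log2$, and they are $O(qe^{y/2})$ by Chebyshev's bounds. For $\sigma>\frac12$,
\[ \int_0^\infty\Psi(y)e^{-sy}\,dy=\frac{D(s)}{s+\frac12}=:\cL(s). \]
We have
\begin{equation}\label{eq:squares}
\Psi(y)-\Theta(y)\ll q\quad(y\geq0),\qquad \Psi(y)-\Theta(y)=B+O(1/y)\quad(y\geq q^2).
\end{equation}
The first estimate again follows from Chebyshev's bounds. For the second, recall that an exceptional zero is at most $1-c/q$, with $c$ effective. Page's theorem \cite[Ch.~11]{MV} therefore gives $\theta(u;q,a)=u/\varphi(q)+O(ue^{-c\sqrt{\log u}})$ for $\log u\geq q^2/2$. So the squares of primes contribute $B+O(q^2e^{-c\sqrt y})$, and the higher powers contribute $O(qe^{-y/6})$.

Finally, partial summation gives
\begin{equation}\label{eq:theta}
\Theta(y)=E(y)-\int_0^y\frac{E(v)}{v}e^{-(y-v)/2}\,dv .
\end{equation}
Hence, for a bounded weight $W$ that decays faster than any exponential,
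\begin{equation}\label{eq:flat}
\int_0^\infty\Theta W=\int_0^\infty EW^\flat,\qquad\text{where}\quad W^\flat(v)=W(v)-\frac1v\int_0^\infty W(v+u)e^{-u/2}\,du .
\end{equation}

\section{Races without an early sign change}\label{sec:transfer}

For $T\geq2$, define
\[ w(\tau)=\frac{\max(0,1-|\tau|/T)}{\frac12+i\tau},\qquad F_T(y)=\sum_{|\gamma|\leq T}c_\lambda w(\gamma)e^{i\gamma y},\qquad K=B+\frac1{100}. \]
The trigonometric polynomial $F_T$ is real, and it does not involve the real parts of the zeros. Under GRH, $-B-F_T$ would be a smoothed approximation to $E$.

\begin{theorem}\label{th:transfer}
Let $T\geq2$ and $Z\geq C_0qT/\kappa$, where $C_0$ is a large constant. Assume that $\cX$ satisfies $\mathrm H^+(\kappa)$, and that
\begin{equation}\label{eq:nochange}
\pi(x;t)\leq0\qquad\text{for all }x\leq\exp(3Z^{50}).
\end{equation}
Assume also one of the following:
\begin{itemize}
\item[(a)] $\Re\widehat t(\chi)\geq q^{-2}$ for all $\chi\in\cX$;
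\item[(b)] $\eta=0$ for all $\lambda\in\cZ$ with $|\gamma|\leq T+1$.
\end{itemize}
Then:
\begin{enumerate}
\item every $\lambda\in\cZ$ with $|\gamma|\leq T+1$ satisfies $|\eta|\leq2Z^{-40}$;
\item $K+F_T(y)\geq0$ for $Z^{20}\leq y\leq Z^{30}$.
\end{enumerate}
\end{theorem}

We have made no attempt to optimize the exponents. By \eqref{eq:count}, there are at most $Z^2$ elements of $\cZ$ with $|\gamma|\leq5T$. We use this fact without further comment.

\subsection{A bound in mean}

We first turn the one-sided bound into a two-sided one.

\begin{lemma}\label{lem:L1}
Assume $\mathrm H^+(\kappa)$, and let $Y\geq C(q/\kappa)^3$ with $C$ large. If $E\leq0$ on $[0,3Y]$, then
\[ \int_0^Y\bigl(|E(y)|+|\Psi(y)|\bigr)\,dy\ll Y^5. \]
\end{lemma}

\begin{proof}
Let $\cZ^+$ consist of the $\lambda\in\cZ$ with $\eta>0$ and $|\gamma|\leq Y+2$. They all satisfy $|\gamma|\geq\kappa$. For $\lambda\in\cZ^+$, let $U_\lambda$ be a random variable that takes the values $0$ and $\pi/|\gamma|$, with probabilities proportional to $1$ and $e^{-\pi\eta/|\gamma|}$. Then $\mathbf E\,e^{\lambda U_\lambda}=0$. By \eqref{eq:count},
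\[ \sum_{\lambda\in\cZ^+}\frac{\pi}{|\gamma|}\ll\frac{q\log q}{\kappa}+q(\log Y)^2, \]
so this sum is at most $Y$. Let $N$ be a centred Gaussian variable of variance $2$. Take all these variables independent, and put
\[ U=Y+N+\sum_{\lambda\in\cZ^+}U_\lambda,\qquad \Phi(s)=\mathbf E\,e^{sU},\qquad W(y)=\mathbf P(U>y). \]
The entire function $\Phi$ vanishes on $\cZ^+$, and $|\Phi(s)|\leq e^{2Y\sigma+1-\tau^2}$ for $0\leq\sigma\leq1$. The function $W$ is non-increasing. It satisfies $W(y)\geq\frac12$ for $y\leq Y$, and $W(y)\leq e^{-(y-2Y)^2/4}$ for $y\geq2Y$. Since $\int_\Rr W(y)e^{sy}\,dy=\Phi(s)/s$ for $\sigma>0$, Fourier inversion gives
\[ \int_0^\infty\Psi W=\frac1{2\pi i}\int_{\sigma=1}\cL(s)\Phi(s)\frac{ds}{s}. \]

There are $O(Y^2)$ elements of $\cZ$ with $|\gamma|\leq Y+2$. We can thus choose $\sigma_0\in[1/Y,2/Y]$ and $H\in[Y,Y+1]$ such that all of them satisfy $|\eta-\sigma_0|\gg Y^{-3}$ and $\bigl||\gamma|-H\bigr|\gg Y^{-3}$. Move the part $|\tau|\leq H$ of the contour to the line $\sigma=\sigma_0$. The poles of $\cL$ are simple, and those that we cross are zeros of $\Phi$, so no residue appears. On the new contour, $\cL(s)\ll Y^4$ by \eqref{eq:partial}. On the segment $\sigma=\sigma_0$ we have $\Phi(s)/s\ll Ye^{-\tau^2}$. The rest of the contour has $|\tau|\geq Y$ and is negligible. Therefore $\int\Psi W\ll Y^5$, and \eqref{eq:squares} and \eqref{eq:flat} give
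\[ \int_0^\infty EW^\flat\ll Y^5 . \]

As $W$ is non-increasing, $(1-2/v)W(v)\leq W^\flat(v)\leq W(v)$. The ranges $v\leq4$ and $v\geq3Y$ therefore contribute $O(q)$. On $[4,3Y]$ we have $E\leq0\leq W^\flat$, and on $[4,Y]$ we have $W^\flat\geq\frac14$. This proves the bound for $E$. The bound for $\Psi$ follows from \eqref{eq:theta} and \eqref{eq:squares}.
\end{proof}

\subsection{The truncated Laplace transform}

In the rest of this section we work under the hypotheses of Theorem \ref{th:transfer}. Put
\[ Y=Z^{50},\qquad \cL_Y(s)=\int_0^Y\Psi(y)e^{-sy}\,dy. \]
The next lemma shows that the entire function $\cL_Y$ approximates $\cL$ almost up to the critical line, wherever the zeros of large height may lie.

\begin{lemma}\label{lem:cont}
Suppose that $Z^{-40}\leq\sigma\leq1$, that $|\tau|\leq2T$, and that $|s-\lambda|\geq Z^{-50}$ for all $\lambda\in\cZ$. Then $|\cL(s)-\cL_Y(s)|\leq e^{-Z}$.
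\end{lemma}

\begin{proof}
Let $\mathcal R$ be the rectangle $0\leq\sigma\leq1$, $|\tau|\leq4T$. Put
\[ P(s)=\prod_{|\gamma|\leq5T}(s-\lambda),\qquad G=P\cdot(\cL-\cL_Y). \]
The product has at most $Z^2$ factors, each of modulus at most $Z$ on $\mathcal R$. By \eqref{eq:partial} and Lemma \ref{lem:L1}, $G$ is holomorphic on $\mathcal R$, and $|G|\leq e^{Z^3}$ there. On the side $\sigma=1$ we have $\cL-\cL_Y\ll qe^{-Y/2}$, so that $|G|\leq e^{Z^3-Y/2}$.

Let $h(s)=\sinh(\frac{\pi s}{8T})/\sinh(\frac{\pi}{8T})$. Then
\[ \Re h(s)=\frac{\sinh(\pi\sigma/8T)}{\sinh(\pi/8T)}\cos\frac{\pi\tau}{8T}. \]
This is at most $1$ on the side $\sigma=1$, and it vanishes on the other three sides. By the maximum principle, $|Ge^{Yh/2}|\leq e^{Z^3}$ on $\mathcal R$. At a point $s$ as in the statement, $\Re h(s)\geq\sigma/2$ and $|P(s)|\geq Z^{-50Z^2}$. Hence
\[ |\cL(s)-\cL_Y(s)|\leq Z^{50Z^2}\exp\bigl(Z^3-Z^{10}/4\bigr)\leq e^{-Z}. \qedhere \]
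\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:transfer}$]
(1) We may assume (a). Choose $\sigma_0\in[Z^{-40},2Z^{-40}]$ and $H\in[T+1,T+2]$ so that the boundary of the rectangle $\sigma_0\leq\sigma\leq1$, $|\tau|\leq H$ is at distance at least $Z^{-50}$ from $\cZ$. Integrate $(s+\frac12)(\cL(s)-\cL_Y(s))$ around this boundary. By Lemma \ref{lem:cont} and the residue theorem,
\[ \sum_{\eta>\sigma_0,\ |\gamma|<H}c_\lambda\ll T^2e^{-Z}. \]
Every term has real part at least $q^{-2}$, so the sum is empty. The symmetry $\lambda\mapsto-\overline\lambda$ now gives (1).

(2) Let $\Delta_T(u)=(1-\cos Tu)/(\pi Tu^2)$ be Fej\'er's kernel, and put $k=\Delta_T+Z^{-3}\Delta_1*\Delta_1$. The second term is there to make $k$ strictly positive. Indeed $(\Delta_1*\Delta_1)(u)\asymp(1+u^2)^{-1}$, so
\begin{equation}\label{eq:k}
\frac{Z^{-3}}{1+u^2}\ll k(u)\ll\frac{Z}{1+u^2}.
\end{equation}
Moreover,
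\[ \widehat k(\tau):=\int_\Rr k(u)e^{-i\tau u}\,du=\max(0,1-|\tau|/T)+Z^{-3}\max(0,1-|\tau|)^2. \]
Fix $y\in[Z^{20},Z^{30}]$. Put $\sigma=3Z^{-40}$ and $W(v)=\mathbf 1_{[0,Y]}(v)e^{-\sigma v}k(y-v)$. We evaluate $\int\Psi W$ in two ways.

First, by Fourier inversion,
\[ \int_0^\infty\Psi W=\frac1{2\pi}\int_{-T}^T\cL_Y(\sigma+i\tau)\widehat k(\tau)e^{i\tau y}\,d\tau . \]
By (1) and Lemma \ref{lem:cont}, replacing $\cL_Y$ by $\cL$ costs $O(Te^{-Z})$. Write
\[ \cL(s)=-\sum_{|\gamma|\leq T+1}\frac{c_\lambda}{(\frac12+\lambda)(s-\lambda)}+R(s). \]
By (1) and \eqref{eq:partial}, $R$ is holomorphic and $O(Z^2)$ for $-\frac14\leq\Re s\leq1$, $|\Im s|\leq T+\frac12$. So $R'\ll Z^2$ on the segment of integration, and an integration by parts shows that $R$ contributes $O(Z^3/y)$. For the polar terms we have $0<\sigma-\eta\leq5Z^{-40}$, and hence
\[ \frac1{2\pi}\int_{-T}^{T}\frac{\widehat k(\tau)e^{i\tau y}}{\sigma+i\tau-\lambda}\,d\tau=\int_0^\infty e^{(\lambda-\sigma)v}k(y-v)\,dv=\widehat k(\gamma)e^{i\gamma y}+O(Z^{-10}). \]
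Here we used that $e^{(\eta-\sigma)v}=1+O(Z^{-10})$ for $|v-y|\leq y/2$, and that $k$ has mass $O(Z/y)$ outside $[-y/2,y/2]$. Summing over $\lambda$, we obtain
\begin{equation}\label{eq:first}
\int_0^\infty\Psi W=-F_T(y)+O(1/Z).
\end{equation}

Second, the same splitting of the range, together with \eqref{eq:squares}, gives $\int(\Psi-\Theta)W=B+O(1/Z)$. For $0\leq v\leq Y$, \eqref{eq:k} gives
\[ \int_0^\infty W(v+u)e^{-u/2}\,du\ll\frac{Ze^{-\sigma v}}{1+(y-v)^2}\ll Z^4W(v). \]
Thus $W^\flat\geq0$ on $[Z^5,Y]$, where $E\leq0$. Beyond $Y$ we have $W^\flat=0$. On $[\log2,Z^5]$ we have $W^\flat\ll Z/y^2\leq Z^{-39}$, while $\int_0^{Z^5}|E|\ll Z^{25}$ by Lemma \ref{lem:L1}. By \eqref{eq:flat}, it follows that $\int\Theta W\leq O(Z^{-14})$. Therefore $\int\Psi W\leq B+O(1/Z)$. Comparing with \eqref{eq:first} proves (2), since $C_0$ is large.
\end{proof}

\section{The polynomial $F_T$}\label{sec:poly}

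We keep the hypotheses of Theorem \ref{th:transfer} throughout this section. Let $M$ be the number of $\lambda\in\cZ$ with $|\gamma|\leq T$.

\subsection{Fourier coefficients}

For $Z^{-29}\leq\sigma\leq Z^{-28}$, define
\[ d\mu_\sigma(y)=\sigma e^{-\sigma y}\bigl(K+F_T(y)\bigr)\mathbf 1_{[Z^{20},Z^{30}]}(y)\,dy . \]
By Theorem \ref{th:transfer}, this is a positive measure. Since $K+F_T\ll Z^2$, extending the integral to $[0,\infty)$ gives
\begin{equation}\label{eq:muhat}
\widehat\mu_\sigma(\tau):=\int e^{-i\tau y}\,d\mu_\sigma(y)=\frac{K\sigma}{\sigma+i\tau}+\sum_{|\gamma|\leq T}\frac{c_\lambda w(\gamma)\,\sigma}{\sigma+i(\tau-\gamma)}+O(Z^{-6}).
\end{equation}
The terms whose frequency ($0$ or $\gamma$) is at distance at least $\kappa$ from $\tau$ can be absorbed in the error term. In particular, under $\mathrm H(\kappa)$,
\begin{equation}\label{eq:mass}
|\widehat\mu_\sigma(\tau)|\leq\widehat\mu_\sigma(0)=K+O(Z^{-6})\qquad(\tau\in\Rr).
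\end{equation}

Zeros at distance about $\sigma$ from one another can cancel in \eqref{eq:muhat}, even when their weights have positive real parts. The next lemma finds a scale at which this seldom happens. No assumption on the spacing of the zeros is needed.

\begin{lemma}\label{lem:cluster}
Assume $\mathrm H(\kappa)$ and condition {\rm(a)}. Let $0<\alpha\leq2$ and $0<\delta\leq1$, and put $\varepsilon=\alpha\delta/100$. Suppose that $M\geq 1$ and $\log Z\geq4\varepsilon^{-2}\log M$. Then there is $\sigma\in[Z^{-29},Z^{-28}]$ such that
\begin{equation}\label{eq:large}
|\widehat\mu_\sigma(\gamma)|\geq0.96\,\alpha\,|w(\gamma)|-O(Z^{-6})
\end{equation}
for all $\lambda\in\cZ$ with $|\gamma|\leq T$ and $\Re c_\lambda\geq\alpha$, apart from at most $3\delta M$ of them.
\end{lemma}

\begin{proof}
Number the ordinates $\gamma_1,\dots,\gamma_M$ and their weights $c_1,\dots,c_M$. Put $d_{jl}=|\gamma_j-\gamma_l|$ and
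\[ m_j(\sigma)=\sum_l\frac{\sigma}{\sigma+d_{jl}}\in[1,M],\qquad e_j(\sigma)=4\sigma m_j'(\sigma)=\sum_l\frac{4\sigma d_{jl}}{(\sigma+d_{jl})^2}. \]
Then $\int_0^\infty(e_j/m_j)\,d\sigma/\sigma\leq4\log M$. So some $\sigma\in[Z^{-29},Z^{-28}]$ satisfies $\sum_je_j/m_j\leq\varepsilon^2M$. Fix this $\sigma$. We have $e_j\leq\varepsilon m_j$ for all but $\varepsilon M$ indices $j$.

For real $\xi$ and $d=|\xi|$, both $\sigma/(\sigma+d)$ and $\sigma/(\sigma+i\xi)$ differ from $\mathbf 1_{d\leq\sigma}$ by at most
\begin{equation}\label{eq:min}
\min(d/\sigma,\sigma/d)\leq\frac{4\sigma d}{(\sigma+d)^2}.
\end{equation}
Let $n_j$ be the number of $l$ with $d_{jl}\leq\sigma$. By \eqref{eq:min}, $m_j\leq n_j+e_j$. Hence $e_j\leq2\varepsilon n_j$ for all but $\varepsilon M$ indices.

Let $S=\{j:\Re c_j\geq\alpha\}$, and let $s_j$ be the number of $l\in S$ with $d_{jl}\leq\sigma$. Consider the indices $j\in S$ with $s_j<\delta n_j$. Among their intervals $[\gamma_j-\sigma,\gamma_j+\sigma]$, choose a minimal subfamily with the same union. It covers no point more than twice. Summing over this subfamily, we see that the number of such indices is at most $\sum s_j\leq\delta\sum n_j\leq2\delta M$.

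Discard both exceptional sets. For each remaining $j\in S$, we use \eqref{eq:min}, together with $\Re c_l\geq0$, $|c_l|\leq2$ and $s_j\geq1$, to get
\[ \Re\sum_l\frac{c_l\,\sigma}{\sigma+i(\gamma_j-\gamma_l)}\geq\alpha s_j-2e_j\geq\Bigl(\alpha-\frac{4\varepsilon}{\delta}\Bigr)s_j\geq0.96\,\alpha . \]
Finally, take $\tau=\gamma_j$ in \eqref{eq:muhat}. The first term is negligible by $\mathrm H(\kappa)$. As $w$ is $O(1)$-Lipschitz, replacing each $w(\gamma_l)$ by $w(\gamma_j)$ costs $O(M\sigma)$. This gives \eqref{eq:large}.
\end{proof}

\subsection{Two consequences of the explicit formula}

\begin{lemma}\label{lem:low}
Suppose that $q$ is prime, and that $q$ and $T$ exceed suitable constants. For each $\chi\in\cX$, the function $L(s,\chi)$ has $\gg\log q$ non-trivial zeros with $|\gamma|\leq\frac14$. They satisfy $|w(\gamma)|\geq\frac32$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:weil} with $\widetilde g(s)=(s^2+\frac1{16})e^{16s^2}$. The right-hand side is $g(0)\log q+O(1)$, where
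\[ g(0)=\frac1{2\pi}\int_\Rr\Bigl(\frac1{16}-\tau^2\Bigr)e^{-16\tau^2}\,d\tau>0. \]
On the left, the zeros with $|\gamma|>T$ contribute $O(e^{-T}\log q)$. For the others, Theorem \ref{th:transfer}(1) gives $\widetilde g(\lambda)=\widetilde g(i\gamma)+O(Z^{-40})$, and $\widetilde g(i\gamma)\leq\mathbf 1_{|\gamma|\leq1/4}$. This proves the first claim. The second holds because $\frac78/|\frac12+\frac i4|>\frac32$.
\end{proof}

The next lemma is a version, uniform in $q$, of the logarithmic singularity that Littlewood used.

\begin{lemma}\label{lem:sing}
There is a constant $A$ with the following property. If $t(1)\geq n$ and $T=(\log10q)^{3A}$, then $F_T(u)\leq-10n$ for some $u\in[-1,0]$.
\end{lemma}

\begin{proof}
In this proof the implied constants do not depend on $A\geq2$. Put $l=\log10q$ and $\delta=l^{-A}$, so that $T=\delta^{-3}$. Define $r$ by $e^{r/2}=l(\log T)^2$. Then $r\ll\log l+\log A$.

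Let $\phi$ be a smooth function supported on $[-r-1,-\delta]$, equal to $1$ on $[-r,-2\delta]$, and monotone on the two remaining intervals, with $\|\phi''\|_1\ll1/\delta$. Put $g(v)=e^{v/2}\phi(v)$ and $k(v)=-e^{v/2}\phi'(v)$. Then $\widetilde k(s)=(\frac12+s)\widetilde g(s)$, and so
\[ \int_\Rr F_Tk=\sum_{|\gamma|\leq T}c_\lambda\Bigl(1-\frac{|\gamma|}{T}\Bigr)\widetilde g(i\gamma). \]
We have $|\widetilde g(i\gamma)|\leq2$. For $|\sigma|\leq\frac12$ we also have $\widetilde g(s)\ll\delta^{-1}|s|^{-2}$ and $\widetilde g\,'(s)\ll r^2$. By \eqref{eq:count} and Theorem \ref{th:transfer}(1),
\[ \int_\Rr F_Tk-\sum_{\lambda\in\cZ}c_\lambda\widetilde g(\lambda)\ll\frac{nl(\log T)^2}{\delta T}+r^2Z^{-38}\ll n . \]

Now apply \eqref{eq:weil} to each $\chi\in\cX$. Here $g(0)=0$. The sum over $m$ is bounded by $\sum_{m\leq e^{r+1}}\Lambda(m)/m\ll r$, and the integral equals $-\frac12\log(1/\delta)+O(1)$. Since $\sum_\chi\widehat t(\chi)=t(1)$,
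\[ \int_\Rr F_Tk=-\tfrac12t(1)A\log l+O(nr). \]
The interval $[-r-1,-r]$ contributes $O(n)$ to the left side, because $F_T\ll nl(\log T)^2$ and $|k|$ has mass at most $e^{-r/2}$ there. For $A$ large enough, we obtain $\int_{-2\delta}^{-\delta}F_Tk\leq-10n$. On this interval $k$ is non-negative and has mass at most $1$. The lemma follows.
\end{proof}

\section{Application to generalized Skewes' numbers}\label{sec:proofs}

In each proof we choose $t$, $T$ and $Z$, assume \eqref{eq:nochange}, and reach a contradiction. The Skewes' number is then at most $\exp(3Z^{50})$.

\subsection{Arbitrary pairs of classes}

\begin{proof}[Proof of Theorem $\ref{th:all}$]
Take $t=t_{a,b}$, $T=T_0-1$ and $Z=C_0qT/\kappa$, where $T_0$ is a large constant. The one-term case of \eqref{eq:three} gives $\mathrm H(\kappa)$. The ordinates of $\cZ$ in $[-T_0,T_0]$ are then the numbers $\pm\gamma_j$, and the two-term case shows that they are $\kappa$-separated. Zeros off the critical line come in pairs with equal ordinates, so condition (b) holds. Let $\mu=\mu_\sigma$ with $\sigma=Z^{-28}$. By \eqref{eq:muhat},
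\begin{equation}\label{eq:coeff}
\widehat\mu(\gamma)=c_\lambda w(\gamma)+O(Z^{-6})\qquad(|\gamma|\leq T).
\end{equation}
We also have $\sum_\chi|\widehat t(\chi)|^2=2\varphi(q)$.

Suppose first that $q$ is prime. Some $\chi$ satisfies $|\widehat t(\chi)|\geq\sqrt2$. By Lemma \ref{lem:low}, there is a zero with $|c_\lambda w(\gamma)|\geq\frac32\sqrt2>2.1$. Since $K\leq2.01$, this contradicts \eqref{eq:mass} and \eqref{eq:coeff}.

For general $q$, at least $\varphi(q)/3$ characters satisfy $|\widehat t(\chi)|\geq1$, because $|\widehat t|\leq2$. Each of them has a zero with $|\gamma|\leq T/2$. Let $S$ be the set of $\lambda\in\cZ$ with $0<\gamma\leq T/2$ and $|c_\lambda|\geq1$. By the symmetry under conjugation, $|S|\geq\varphi(q)/6$. Put
\[ h(y)=\sum_{\lambda\in S}\frac{|c_\lambda w(\gamma)|}{c_\lambda w(\gamma)}\,e^{-i\gamma y}. \]
By \eqref{eq:coeff}, $|\int h\,d\mu|\gg|S|$. If $\lambda$ and $\lambda'$ are distinct elements of $S$, then by \eqref{eq:three} the difference $\gamma-\gamma'$ is at distance at least $\kappa$ from $0$ and from every $\pm\gamma_j$. Hence $\widehat\mu(\gamma-\gamma')\ll Z^{-6}$. With \eqref{eq:mass}, this gives $\int|h|^2d\mu\ll\rho(q)|S|$. By the Cauchy--Schwarz inequality,
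\[ |S|^2\ll\widehat\mu(0)\int|h|^2\,d\mu\ll\rho(q)^2|S| . \]
Thus $\varphi(q)\ll\rho(q)^2$, which is false for large $q$.
\end{proof}

\subsection{Quadratic residues against nonresidues}

For the next two proofs, take $T$ as in Lemma \ref{lem:sing}. By \eqref{eq:count}, we have $M\leq nV$ with $V=(\log10q)^C$. In both proofs $t(1)\geq n$, and it is enough to find $y\in[2Z^{20},Z^{30}]$ such that
\begin{equation}\label{eq:goal}
\sum_{|\gamma|\leq T}|c_\lambda w(\gamma)|\,|e^{i\gamma y}-1|\leq3n .
\end{equation}
Indeed, with $u$ as in Lemma \ref{lem:sing}, we then have $K+F_T(y+u)\leq3n-10n+3n<0$. This contradicts Theorem \ref{th:transfer}(2).

\begin{proof}[Proof of Theorem $\ref{th:RNR}$]
Let $t$ be the sum of the non-principal real characters modulo $q$. It equals $\rho(q)-1$ on residues and $-1$ on nonresidues, so $x_{q;R,NR}$ is the first $x$ with $\pi(x;t)>0$. Replacing $q$ by $\gcd(q,4\rad(q))$ changes neither the real characters, as functions on $\Zz$, nor $\rho(q)$. We may therefore assume that $q\leq4\rad(q)$. Condition (a) holds, and $t(1)=n=\rho(q)-1$.

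Let $Q=\lceil30V\rceil$ and $Z=Q^MC_0qT/\kappa$. By Dirichlet's approximation theorem, there is an integer $1\leq j\leq Q^M$ such that $y=2jZ^{20}$ satisfies $|e^{i\gamma y}-1|\leq2\pi/Q$ for all $M$ ordinates. As $|c_\lambda w(\gamma)|\leq4$, this gives \eqref{eq:goal}. It remains to note that $\log Z\ll\rho(q)(\log q)^C+\log(1/\kappa)$.
\end{proof}

\subsection{The class $1$ against another class}

We now take $t=t_{1,b}$. Then $t(1)=\varphi(q)\geq n$ and $\widehat t(\chi)=1-\overline\chi(b)$, so that
\[ |c_\lambda|^2=2\Re c_\lambda . \]
Condition (a) holds, since $\Re\widehat t(\chi)\geq1-\cos(2\pi/\varphi(q))\geq q^{-2}$ for $\chi\in\cX$.

There are now too many zeros for Dirichlet's theorem to give \eqref{eq:one-general}. However, the positive measure $\mu_\sigma$ has small mass, and most ordinates are large Fourier coefficients of it. This forces a much earlier almost period.

\begin{proof}[Proof of \eqref{eq:one-general}]
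Put
\[ \alpha=\frac1{32V^2},\quad\delta=\frac1{24V},\quad\vartheta=\frac{\alpha}{20V},\quad Q=\frac{7qV}{\vartheta},\quad k=\Bigl\lceil\frac{16\rho(q)^2\log(8qV)}{\vartheta^2}\Bigr\rceil, \]
and $\varepsilon=\alpha\delta/100$. Choose
\[ Z=2(2Q^2)^k\,(qV)^{4/\varepsilon^2}\,C_0qT/\kappa . \]
Then $\log Z\ll\rho(q)^2(\log q)^C+\log(1/\kappa)$, as required. Let $\sigma$ be given by Lemma \ref{lem:cluster}, and write $\mu=\mu_\sigma$. We claim that there is $y\in[2Z^{20},Z^{30}]$ such that
\begin{equation}\label{eq:period}
|\widehat\mu(\gamma)|\,|e^{i\gamma y}-1|\leq4\vartheta\qquad\text{for all $M$ ordinates $\gamma$}.
\end{equation}

Let $L=Q/\sigma$, so that $Z^{28}\leq L\leq Z^{30}$, and let $\nu$ be the restriction of $\mu$ to $[0,L]$. We have $|K+F_T|\leq3n+4M\leq\vartheta Q$. Hence $\mu-\nu$ has mass at most $\vartheta Qe^{-Q}\leq\vartheta$, and $\nu$ has density at most $\vartheta Q^2/L$. By \eqref{eq:mass}, the mass $m$ of $\nu$ is at most $2\rho(q)$. If $m\leq\vartheta$, then \eqref{eq:period} holds for every $y$. So assume that $m>\vartheta$.

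Draw $y_1,\dots,y_k$ independently from the probability measure $\nu/m$. By Hoeffding's inequality, applied to real and imaginary parts, the bound
\begin{equation}\label{eq:sample}
\Bigl|\frac mk\sum_{j=1}^ke^{-i\gamma y_j}-\widehat\nu(\gamma)\Bigr|\leq\vartheta
\end{equation}
fails for a given $\gamma$ with probability at most $4\exp(-k\vartheta^2/(4m^2))\leq1/(2M)$. Let $\mathcal G\subset[0,L]^k$ be the set of tuples that satisfy \eqref{eq:sample} for all $M$ ordinates. It has probability at least $\frac12$, and therefore Lebesgue measure at least $\frac12(L/Q^2)^k$.

Consider the translates of $\mathcal G$ by $2jZ^{20}(1,\dots,1)$, for integers $0\leq j\leq Z$. They lie in $[0,2L]^k$, and there are more than $2(2Q^2)^k$ of them, so two of them meet. Thus $\mathcal G$ contains two tuples that differ by $y(1,\dots,1)$, with $2Z^{20}\leq y\leq2Z^{21}$. Comparing \eqref{eq:sample} for these two tuples gives $|\widehat\nu(\gamma)|\,|e^{i\gamma y}-1|\leq2\vartheta$. Since $|\widehat\mu-\widehat\nu|\leq\vartheta$, this proves \eqref{eq:period}.

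We now verify \eqref{eq:goal} for this $y$. Each term is at most $4|c_\lambda|$. The zeros with $\Re c_\lambda<\alpha$ contribute at most $4\sqrt{2\alpha}\,M\leq n$. The exceptions in Lemma \ref{lem:cluster} contribute at most $24\delta M\leq n$. For every other zero, \eqref{eq:large} and \eqref{eq:period} give
\[ 0.96\,\alpha\,|w(\gamma)|\,|e^{i\gamma y}-1|\leq5\vartheta . \]
These zeros contribute at most $11\vartheta M/\alpha\leq n$. So \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of \eqref{eq:one-prime}]
By \eqref{eq:one-general}, we may assume that the prime $q$ is large. Let $T$ be a constant large enough for Lemma \ref{lem:low}. Then $M\ll q\log q$.

The values $\chi(b)$ are equidistributed among the $d$-th roots of unity, where $d\geq2$ is the order of $b$. So at least a fifth of the characters satisfy $\Re\chi(b)\leq-\frac12$. Take $\alpha=\frac32$, let $\delta$ be a small constant, and let $Z=q^C/\kappa$, with $C$ large enough in terms of $\delta$ for Lemma \ref{lem:cluster} to apply.

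By Lemma \ref{lem:low}, there are $\gg q\log q$ zeros with $|\gamma|\leq\frac14$ and $\Re c_\lambda\geq\alpha$. The implied constant does not depend on $\delta$, so for $\delta$ small enough their number exceeds $3\delta M$. One of them therefore satisfies \eqref{eq:large}, which gives
\[ |\widehat\mu_\sigma(\gamma)|\geq0.96\cdot\tfrac32\cdot\tfrac32-O(Z^{-6})>2.1 . \]
As $K\leq2.01$, this contradicts \eqref{eq:mass}. The proof of Theorem \ref{th:one} is complete.
\end{proof}

\end{document}
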